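\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\newcommand{\vp}{\varphi}
\newcommand{\md}{{\mathrm{d}}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Z}{{\mathbb Z}}
\begin{document}

\title{Nonsingular Black Holes from Anomaly-Free Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constraints for spherically symmetric quantum geometry are constructed which change the area labels and commute exactly, in vacuum and with inhomogeneous dust. Their solutions exist across the classical singularities, are unique and evolve unitarily, with curvature bounded in terms of conserved masses. In vacuum the mass is the only quantum degree of freedom, on every finite lattice. With dust there are local degrees of freedom, and each unbound shell re-expands with probability one. The constraints are not polynomial in holonomies. Under a locality assumption, this is shown to be unavoidable for a real Barbero--Immirzi parameter.
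\end{abstract}

\maketitle

Gravitational collapse in general relativity ends where the field equations lose their meaning, and a quantum theory of gravity should say what happens there. In loop quantum cosmology the answer comes from a difference equation which carries the wave function across vanishing volume \cite{Sing}. Bojowald extended this mechanism to black holes \cite{Boj}, using the spherically symmetric constraint of \cite{BS}. He argued that initial and boundary values determine the wave function beyond a space-like singularity, and suggested how the mass could emerge as the only degree of freedom. That argument addresses uniqueness. Existence requires the equations at different vertices to be compatible, which was not proven and has since been called into question \cite{Kagan}.

The most complete treatment so far is that of Gambini, Olmedo and Pullin \cite{GP,GOP}, whose vacuum constraints commute. These constraints leave the area labels unchanged. The labels therefore survive as observables without a classical counterpart, and the singularity is avoided by omitting small labels. The method extends to a null shell \cite{Campiglia}, but meets obstructions with local degrees of freedom \cite{BBR}. Recent loop quantizations with matter fix the gauge \cite{Eyheralde}, or assume that marginally bound dust shells can be quantized independently \cite{Cafaro}, as in \cite{KieferSchmitz}. Closed constraint algebras with matter are available for effective classical equations \cite{Eff}.

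Here we construct commuting constraint operators which do evolve the areas, for vacuum and for bound as well as unbound dust, and we solve them. The classical input is due to Kucha\v{r} \cite{Kuchar} and to Brown and Kucha\v{r} \cite{BK}. It has been used before for dust in Wheeler--DeWitt quantization \cite{Vaz}, and related variables, including an Eddington--Finkelstein form, for a single shell \cite{BBN,Hajicek}. A polymer quantization of one shell is given in \cite{Ziprick}. The new step is to realize Kucha\v{r}'s transformation as an exact, local unitary map on states with discrete triads. Each result is stated in italics after its proof.

\paragraph{Singularities.} The criterion of \cite{Boj} takes the triad component $E^x$ at each point as a local time, and asks whether the quantum equations determine the state across $E^x=0$. In a homogeneous model there is one recurrence, and it suffices to inspect its coefficients. On a lattice there are many equations for one wave function. Advancing first at one edge and then at its neighbor must give the same result as the opposite order. If it does not, there may be no solution for the given data, even when all coefficients are non-zero.

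We therefore ask for more. The constraints should commute, so that a solution exists and is unique on both sides of the singularity. Evolution should preserve a positive inner product, so that no probability is lost there. Curvature should stay finite. Finally, the solutions should have the classical number of degrees of freedom.

\paragraph{Spherical symmetry.} We set $G=\hbar=1$ and use the canonical variables of \cite{GOP}. Write $E=E^x$ and $Q=(E^\vp)^2$, with momenta $P=-K_x$ and $p=-K_\vp/2E^\vp$. The spatial metric is $\Lambda^2\md x^2+R^2\md\Omega^2$, where $R=|E|^{1/2}$ and $\Lambda=E^\vp/R$. Define
\[
 \Gamma=\frac{E'}{2E^\vp},\qquad X=\Gamma-K_\vp,\qquad Y=\Gamma+K_\vp ,
\]
and the mass function $M$ by $F:=XY=1-2M/R$. For $E>0$ the gravitational parts of the Hamiltonian and diffeomorphism constraints are
\begin{align*}
 H&=-\Lambda M/R-2RK_\vp K_x+R\Gamma',\\
 D&=E^\vp K_\vp'-E'K_x .
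\end{align*}

We work where $X\neq0$ and put $t=\Lambda/X$, $u=Rt$. Then
\begin{equation}\label{Qclass}
 Q=E'u-Fu^2 ,
\end{equation}
or $\Lambda^2=2tR'-Ft^2$. On a Schwarzschild slice $t$ is thus the gradient of advanced time, which is regular at the future horizon. The function
\begin{equation}\label{Phi}
 \Phi(Q,u,E')=-\frac{Q}{2u}-\frac{E'}{4}\log\frac{4u^2}{Q}
\end{equation}
satisfies $\md\Phi=-p\,\md Q-\frac12F\md u+\frac12\log|X/2|\,\md E'$. Up to exact terms and total derivatives, $p\,\md Q+P\md E$ therefore equals $-t\,\md M+\Pi\,\md E$, where
\[
 \Pi=P-\frac{X'}{2X}+\frac{tM}{2E}.
\]
Substituting, and differentiating $M=R(1-XY)/2$, gives
\begin{align*}
 H-D/\Lambda&=-2RX\Pi,\\
 H+D/\Lambda&=2RY\Pi-2M'/X .
\end{align*}
The two vacuum constraints are consequently equivalent to
\begin{equation}\label{vacclass}
 \Pi=0,\qquad M'=0 .
\end{equation}

For dust we follow \cite{BK}. The diffeomorphism constraint is solved by labeling points with dust particles. The remaining constraint is $p_\tau=h$, where $\tau(x)$ is the proper time of the dust and $p_\tau$ its rest mass density. Here $h^2=H^2-D^2/\Lambda^2$, so that
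\begin{equation}\label{dustclass}
 h^2=4RM'\Pi-4(R^2-2MR)\Pi^2 .
\end{equation}
The reflection $(x,E,P)\to(-x,-E,-P)$ reverses both $\Pi$ and $M'$. Hence (\ref{vacclass}) and (\ref{dustclass}) also hold for $E<0$.

\paragraph{Quantum geometry.} Take a chain with vertices $v=0,\dots,N$, where $v$ lies between the edges $v$ and $v+1$. The two outer edges have fixed labels. An orthonormal basis of ${\cal H}_{\rm kin}$ is $|k,n\rangle$, with
\[
 E_e=2\gamma k_e,\quad k_e\in\Z,\qquad Q_v=4n_v,\quad n_v\in\Z+\tfrac12 ,
\]
and $\gamma>0$ the Barbero--Immirzi parameter. Our $k_e$ is half the label used in \cite{Boj}, and $k_e=0$ is included. For $n_v>0$ these are the usual states, with $\gamma\mu_v=2\sqrt{n_v}$. We also admit $n_v<0$, which by (\ref{Qclass}) describes a time-like segment. This enlargement lets neighboring local times advance independently by arbitrary amounts.

Let $\Delta_v=E_{v+1}-E_v$ and $s=-\Delta_v/4$. At the vertex $v$ we define
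\begin{align}
 \hat F_v|n\rangle={}&-2n|n\rangle+\sqrt{(n+\tfrac12)^2+s^2}\;|n+1\rangle\nonumber\\
 &+\sqrt{(n-\tfrac12)^2+s^2}\;|n-1\rangle \label{F}
\end{align}
and $\hat M_v=\frac12r_v(1-\hat F_v)$. With $R_j=\sqrt{2\gamma|j|}$, the radius $r_v$ is the mean of the four values $R_j$ at $j=k_v\pm\frac12$ and $j=k_{v+1}\pm\frac12$. In particular $r_v\geq\sqrt\gamma$.

We use Carleman's criterion twice: a Hermitian tridiagonal matrix on $\ell^2(\Z)$ with off-diagonal entries $O(|j|)$ is essentially self-adjoint on finite sequences. Indeed, for a square-summable solution with eigenvalue $\pm i$, summation by parts gives
\[
 \sum_{|j|\leq J}|\phi_j|^2\leq cJ\,(|\phi_J\phi_{J+1}|+|\phi_{-J}\phi_{-J-1}|).
\]
Dividing by $J$ and summing over $J$ forces $\phi=0$.

The operator (\ref{F}) is a parabolic generator in the principal series of $SU(1,1)$, a group familiar from homogeneous models \cite{SU11}. To diagonalize it, put $\theta=2\arctan u$ and
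\[
 e_n(u)=\pi^{-1/2}(1+u^2)^{-1/2+is}e^{in\theta}.
\]
These functions are an orthonormal basis of $L^2(\R,\md u)$, because $\md\theta=2\md u/(1+u^2)$. From $(1+u^2)e_n'=[(2is-1)u+2in]e_n$ we get
\[
 2ie_n'=-2ne_n-(n+\tfrac12-is)e_{n+1}-(n-\tfrac12+is)e_{n-1}.
\]
Now let $\chi_n=\omega_ne_n$, where $\omega_n$ is $(-1)^{n-1/2}$ times the phase of Euler's gamma function at $n+\frac12-is$. At $s=0$ we take the limit $s\downarrow0$. Then
\[
 -(n+\tfrac12-is)\,\omega_n=|n+\tfrac12-is|\,\omega_{n+1},
\]
and the unitary map $|n\rangle\mapsto\chi_n$ gives
\begin{equation}\label{exact}
 \hat F_v=2i\partial_u,\qquad \hat Q_v=\Delta_vu-u\hat F_vu-\hat F_v .
\end{equation}
The second identity follows from the same formula for $e_n'$. The first holds for the self-adjoint closures, by Carleman's criterion.

Thus $\hat M_v$ has simple Lebesgue spectrum $\R$ {\em for all values of the edge labels}. It becomes multiplication by $M$ under the unitary map $W_v(k)|n\rangle=w_n$, where
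\[
 w_n(M)=\frac{1}{\sqrt{2\pi r_v}}\int\md u\,e^{-i(M/r_v-1/2)u}\chi_n(u).
\]
The operator $\hat t_v=u/r_v$ becomes $i\partial_M$. Applying $\bigotimes_vW_v(k)$ at each $k$ defines a unitary map
\[
 W:{\cal H}_{\rm kin}\to\ell^2(\Z^N)\otimes L^2(\R^{N+1}).
\]

For an inner edge $e$, let $(T_e\phi)(k)=\phi(k+1_e)$, where $1_e$ raises $k_e$ by one, and define $\hat U_e=W^{-1}T_eW$. Only $W_{e-1}$ and $W_e$ depend on $k_e$. In the triad representation, therefore,
\begin{align}
 (\hat U_e\psi)(k)&=\hat O_{e-1}\hat O_e\,\psi(k+1_e),\label{U}\\
 \hat O_v&=W_v(k)^{-1}W_v(k+1_e),\nonumber
\end{align}
where $\hat O_v$ acts on $n_v$ alone. As in \cite{Boj}, an edge label is shifted, with coefficients which act on the adjacent vertex labels. After conjugation by $W$, the $\hat M_v$ multiply by independent variables and the $\hat U_e$ shift other independent variables. This proves:

(I) {\em The self-adjoint operators $\hat M_v$ and the nearest-neighbor unitaries $\hat U_e$ all commute, including their spectral projections, on the whole of ${\cal H}_{\rm kin}$.}

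\paragraph{Classical limit.} The second identity in (\ref{exact}) is a symmetric ordering of (\ref{Qclass}), plus a term which carries $\ell_{\rm P}^4$ when units are restored. To identify the momenta, let $\Delta_v$, $\sqrt{Q_v}$ and $u$ be of order $L\gg1$, with $K_\vp$ fixed. The symbol of (\ref{F}) is
\[
 \frac{\sqrt{Q_v^2+\Delta_v^2}\,\cos4p_v-Q_v}{2}=\frac{\Delta_v^2}{4Q_v}-K_\vp^2+O(L^{-2}),
\]
which is the lattice form of $F$. By Stirling's formula, the phase of $\chi_n(u)$ is, up to a constant depending on $\sgn u$,
\[
 -\frac{2n}{u}+s\log\frac{u^2}{n}+O(L^{-1})=\Phi(Q_v,u,\Delta_v)+O(L^{-1}).
\]
So $W$ quantizes the transformation generated by (\ref{Phi}). The symbol of $\hat U_e$ is $e^{2i\gamma\Pi_e}$, with
\[
 \Pi_e=P_e+\frac12\log\Bigl|\frac{X_{e-1}}{X_e}\Bigr|+\sum_{v=e-1,e}t_vM_v\frac{\partial\log r_v}{\partial E_e}.
\]
For smooth fields sampled with coordinate spacing $\epsilon$ we have $P_e=\epsilon P$ and $t_v=\epsilon t$ to leading order. Hence $\Pi_e=\epsilon\Pi+O(\epsilon^2)$ and $M_e-M_{e-1}=\epsilon M'+O(\epsilon^2)$.

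\paragraph{Vacuum.} Put $\hat\cE_e=\hat M_e-\hat M_{e-1}$. Both constraints (\ref{vacclass}) can now be imposed:
\begin{equation}\label{vac}
 \hat U_e\psi=\psi,\qquad \hat\cE_e\psi=0,\qquad e=1,\dots,N .
\end{equation}
Let ${\cal D}$ consist of the states $\phi$ for which $W\phi$ has finite support in $k$ and is a Schwartz function of the masses. This space is dense and invariant under $\hat U_e^{\pm1}$, $\hat M_v$, $\hat E_e$ and, by (\ref{exact}), $\hat Q_v$. We look for solutions among antilinear functionals on ${\cal D}$ which are tempered at each $k$.

In the coordinates $(M_0,\cE_1,\dots,\cE_N)$, a distribution annihilated by all $\cE_e$ has the form $f_k(M_0)\prod_e\delta(\cE_e)$. The first equation in (\ref{vac}) says that $f_k$ is independent of $k$. All solutions are therefore given by
\begin{equation}\label{sol}
 \phi\mapsto\int\md M\,f\,\overline{f_\phi},\qquad
 f_\phi(M)=\sum_k(W\phi)(k;M,\dots,M).
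\end{equation}
Here $f$ is arbitrary, and can be prescribed at any single $k$.

Group averaging \cite{RAQ} gives the inner product
\[
 \sum_{z\in\Z^N}\int\frac{\md^N\lambda}{(2\pi)^N}\,
 \langle\phi,\hat U^ze^{i\lambda\cdot\hat\cE}\phi'\rangle=\int\md M\,\overline{f_\phi}f_{\phi'} .
\]
Every Schwartz function occurs as an $f_\phi$, so the completion is $L^2(\R,\md M)$. Averaging only over $\lambda$, at fixed $k$, gives this same space. It is the space of states at the local times $k$, and the $\hat U_e$ map these spaces unitarily onto each other.

For $f\in L^2$ the solution is an ordinary wave function,
\begin{equation}\label{wave}
 \psi(k,n)=\int\md M\,f(M)\prod_v\overline{w_{n_v}(M)} .
\end{equation}
To check convergence, note that for $|u|\geq1$ the function $\chi_n$ equals a constant of modulus $\pi^{-1/2}$ times $\sgn(u)|u|^{-1+2is}$, up to $O(|n|u^{-2})$. Integrals of $y^{-1+2is}\sin y$ over subintervals of $(0,\infty)$ are uniformly bounded. Hence $w_n$, which has unit norm, is also bounded by $O(|n|)$ and continuous for $M\neq r_v/2$. So (\ref{wave}) is finite. Elements of ${\cal D}$ decay rapidly in $n$, since $\hat Q_v$ preserves ${\cal D}$, and pairing them with (\ref{wave}) gives (\ref{sol}). We conclude:

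(II) {\em Initial data which satisfy $\hat\cE_e\psi=0$ at one set of edge labels extend to exactly one solution of (\ref{vac}) on all of $\Z^N$. The evolution is unitary and path independent, also through $k_e=0$. For every $N$ the physical Hilbert space is $L^2(\R,\md M)$. The Kretschmann scalar $48\hat M^2/r_v^6$ is at most $48\hat M^2/\gamma^3$ at all local times.}

The observables $\hat M$ and $\sum_v\hat t_v=i\,\md/\md M$ act irreducibly on this space. This agrees with reduced quantization \cite{Kuchar,TK}, and no inner lattice label remains as an observable.

\paragraph{Dust.} Each inner edge now carries a dust shell with proper time $\tau_e$. With $\Sigma_e=M_e+M_{e-1}$ and half-integer $j$, set
\[
 a_j=\frac{R_j^2-\Sigma_eR_j+\zeta\Sigma_e^2/R_j^2}{\gamma^2},\qquad b_j=\frac{\cE_eR_j}{\gamma}.
\]
The constant $\zeta\geq0$ is an optional Planck area, and all results include $\zeta=0$. We quantize (\ref{dustclass}) as $\hat C_e=W^{-1}C_eW$, where, writing $k$ for $k_e$,
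\begin{align}
 (C_e\phi)_k={}&(a-ib)_{k+1/2}\,\phi_{k+1}+(a+ib)_{k-1/2}\,\phi_{k-1}\nonumber\\
 &-(a_{k+1/2}+a_{k-1/2})\,\phi_k .\label{C}
\end{align}
In the triad representation the shifts are $\hat U_e^{\pm1}$, and the masses are the operators built from (\ref{F}). The symbol is
\begin{equation}\label{symbol}
 c=2b\sin\vartheta-2a(1-\cos\vartheta),\qquad\vartheta=2\gamma\Pi_e .
\end{equation}
In the classical limit above, where $\zeta$ is negligible, this equals $\epsilon^2h^2+O(\epsilon^3)$.

At fixed masses the coefficients in (\ref{C}) are $O(|k|)$, so Carleman's criterion applies. A deficiency vector of $\hat C_e$ on ${\cal D}$ would be one for almost all masses, and hence vanishes. Different $C_e$ act on different factors of $\ell^2(\Z^N)$ and preserve the masses, so their spectral projections commute.

As prescribed in \cite{BK}, the physical space ${\cal H}_+\subset{\cal H}_{\rm kin}$ is the joint spectral subspace on which all $\hat C_e$ are positive. We shall see that it is non-zero for almost all masses. On it let $\hat h_e=\hat C_e^{1/2}$. The constraints $-i\partial\Psi/\partial\tau_e=\hat h_e\Psi$ have the unique solution
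\begin{equation}\label{evol}
 \Psi(\tau)=\exp\Bigl(i\sum_e\tau_e\hat h_e\Bigr)\Psi(0).
\end{equation}

One can also fix the rest masses $m_e$ and use the areas as times, as in \cite{Boj}. Since $R_j>0$ at half-integers, $a_j\pm ib_j$ never vanishes if $\cE_e\neq0$. Each equation $C_e\phi=m_e^2\phi$ then has two independent solutions on all of $\Z$. Their tensor products form a basis of solutions of the whole system.

For the curvature we use the classical Kretschmann scalar of spherical dust,
\[
 {\cal K}=48\Bigl(\frac{M}{R^3}-\frac{4\pi\rho}{3}\Bigr)^2+\frac{20}{3}(4\pi\rho)^2 .
\]
At the vertex $v=e$ we represent $M/R^3$ by $r_e^{-3}\hat M_e$ and $4\pi\rho$ by $r_e^{-1}|\hat Q_e|^{-1/2}\hat h_e$. Each square is ordered as $A^\dagger A$. This $\rho$ is rest mass per volume of the slice. Classically it equals the proper density on slices orthogonal to the dust and exceeds it on other space-like slices. From $r_e^2\geq\gamma$, $|Q_e|\geq2$ and $\|\phi+\phi'\|^2\leq2\|\phi\|^2+2\|\phi'\|^2$ we obtain
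\begin{equation}\label{curv}
 \langle\hat{\cal K}_e\rangle_\tau\leq\frac{96}{\gamma^3}\langle\hat M_e^2\rangle+\frac{9}{\gamma}\langle\hat h_e^2\rangle .
\end{equation}
Both terms on the right are conserved by (\ref{evol}). Thus:

(III) {\em The dust operators $\hat C_e$ are essentially self-adjoint and commute. Evolution is unitary and path independent for all $\tau\in\R^N$, and obeys (\ref{curv}) uniformly in $\tau$ and $N$. For given masses with all $\cE_e\neq0$, arbitrary values at the $2^N$ points $k_e\in\{k_e^0,k_e^0+1\}$ extend to exactly one solution of the equations $C_e\phi=m_e^2\phi$ on $\Z^N$.}

The conserved quantities $M_v$ and $m_e$ label states up to a multiplicity of at most $2^N$. They give the mass function and the energy function $\cE_e^2/m_e^2-1$ of the Lema\^{\i}tre--Tolman--Bondi solutions.

\paragraph{Re-expansion.} The symbol (\ref{symbol}) obeys $(\partial_\vartheta c)^2=4b^2-4ac-c^2$. On $c=m^2$ the flow of $-\sqrt c$ has $\dot E=-\gamma\,\partial_\vartheta c/m$, so that
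\begin{equation}\label{eff}
 \dot R^2=\frac{\cE^2}{m^2}-1+\frac{\Sigma}{R}-\frac{\zeta\Sigma^2}{R^4}-\frac{\gamma^2m^2}{4R^2}.
\end{equation}
For $\zeta=0$ and $\gamma^2=-1$ this would be exactly Israel's shell equation \cite{Israel,BBN}. For real $\gamma$ every collapsing shell stops at a positive radius. Letting $m\to0$ at fixed $\cE/m$ gives the Lema\^{\i}tre--Tolman--Bondi equation if $\zeta=0$. For $\zeta>0$ and $\cE=m$ it gives the known effective bounce at Planckian density \cite{LMYZ,Cafaro}.

A quantum shell could still leave some probability behind at small areas. To exclude this we determine the spectrum of (\ref{C}) at fixed masses with $\cE\neq0$. Put $\alpha_j=|a_j-ib_j|>0$. A change of phases in the basis gives
\begin{align*}
 (C\phi)_k&=\xi_{k+1}-\xi_k+V_k\phi_k,\\
 \xi_k&=\alpha_{k-1/2}(\phi_k-\phi_{k-1}),
\end{align*}
with
\[
 V_k=\sum_{j=k\pm1/2}(\alpha_j-a_j)=\cE^2\Bigl(1+\frac{\Sigma}{R_k}\Bigr)+O(|k|^{-1}).
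\]
The difference part is non-positive and $V-\cE^2$ is compact, so the spectrum above $\cE^2$ is discrete. These are the bound shells. For $\Sigma>0$ there are infinitely many levels: a smooth bump of unit height on $J\leq k\leq2J$ contributes $O(1)$ to the difference part and order $\sqrt J$ to $V-\cE^2$, and infinitely many such bumps have separated supports.

For the rest of the spectrum we adapt the methods of Tur\'an determinants \cite{Turan} and of subordinacy \cite{Subord}. Let $\lambda$ lie in a compact interval below $\cE^2$; all estimates will be uniform on it. For large positive $k$ put $q=V_k-\lambda$, $\alpha=\alpha_{k+1/2}$, $z=k^{-1/2}$ and $y_k=(k^{1/4}\phi_k,k^{-1/4}\xi_k)$. The equation $C\phi=\lambda\phi$ reads $y_{k+1}={\cal T}_ky_k$, with
\[
 {\cal T}_k=\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix}
 \begin{pmatrix}1-q/\alpha&1/(z\alpha)\\-zq&1\end{pmatrix}
\]
and $\nu=(1+z^2)^{1/4}$. Both $z^2\alpha$ and $V_k$ are analytic at $z=0$, with values $2/\gamma$ and $\cE^2$. Hence ${\cal T}_k=1+zG(z)$ with $G$ analytic and
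\[
 G(0)=\begin{pmatrix}0&\gamma/2\\ \lambda-\cE^2&0\end{pmatrix}.
\]

Take $\phi$ real. The quadratic form $I_k(y)=\det(G(z)y,y)$ is uniformly positive definite for $k\geq k_1$, if $k_1$ is large. It is invariant under ${\cal T}_k$, which commutes with $G(z)$ and has determinant one. Therefore
\[
 I_{k+1}(y_{k+1})=\bigl(1+O(k^{-3/2})\bigr)I_k(y_k).
\]
It follows that $|y_k|\asymp|y_{k_1}|$, where $\asymp$ denotes bounds in both directions up to constants. Next, sum the identity
\[
 \phi_k\xi_{k+1}-\phi_{k-1}\xi_k=\xi_k^2/\alpha_{k-1/2}-q\phi_k^2 .
\]
The sums of $\xi_k^2/\alpha_{k-1/2}$ and of $q\phi_k^2$ differ by $O(|y_{k_1}|^2)$, while these two terms add up to $\asymp k^{-1/2}|y_k|^2$. For large $J$ this gives
\begin{equation}\label{norm}
 \sum_{k=k_1}^{J}|\phi_k|^2\asymp\sqrt J\,|y_{k_1}|^2 .
\end{equation}
Taking real and imaginary parts extends both estimates to complex $\phi$.

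Cut a solution off sharply at $k_1$ and smoothly between $J$ and $2J$. Applying $C-\lambda$ produces a fixed error near $k_1$ and an error $O(J^{-3/4})$ on $O(J)$ sites. The total error is bounded, while the norm diverges by (\ref{norm}). So every $\lambda<\cE^2$ is in the spectrum, and ${\cal H}_+$ is non-zero as claimed.

Finally let $\phi=(C-\lambda-i\eta)^{-1}|k_0\rangle$ with small $\eta>0$, and take $k_1>k_0$. For $k>k_0$ it solves the homogeneous equation, whose transfer matrices differ from ${\cal T}_k$ by $O(\eta k^{-1/2})$. Up to $J=(\beta/\eta)^2$ these differences sum to $O(\beta)$. By Gronwall's inequality, $y_k$ stays within $O(\beta)|y_{k_1}|$ of the solution for $\eta=0$ with the same $y_{k_1}$. For a small fixed $\beta$, (\ref{norm}) then yields
\[
 \eta\|\phi\|^2\geq c_1|y_{k_1}|^2\geq c_2|\phi_{k_0}|^2 ,
\]
where the last step uses finitely many steps of the recurrence. The left side equals ${\rm Im}\,\phi_{k_0}$, so $|\phi_{k_0}|\leq1/c_2$ as $\eta\to0$. The spectral measure of every basis vector thus has a locally bounded density below $\cE^2$.

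By the Riemann--Lebesgue lemma, $e^{i\tau\sqrt C}$ tends weakly to zero on the subspace $0<C<\cE^2$. The projection onto $|k_e|\leq J$ has finite rank on its factor $\ell^2(\Z)$, and commutes with the evolution of the other shells. Dominated convergence in the masses completes the proof of:

(IV) {\em At fixed masses with $\cE_e\neq0$, the spectrum of $\hat h_e$ fills $(0,|\cE_e|)$, is purely absolutely continuous there, and is discrete above $|\cE_e|$. In every physical state with $\hat h_e<|\hat\cE_e|$, and for every $J$, the probability of $|k_e|\leq J$ tends to zero as $\tau_e\to\pm\infty$, uniformly in the other times.}

No semiclassical assumption on the state enters here, and the shells may be arbitrarily entangled.

\paragraph{Polynomial constraints.} The coefficients $\hat O_v$ in (\ref{U}) are not finite sums of shifts of $n_v$. The constraint of \cite{Boj,BS}, in contrast, is polynomial in the holonomies. There is a reason for this difference already in the classical lattice theory.

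Consider any family of lattice theories on a fixed chain, with triads $E_e=R_0^2+\epsilon A_e$ and $E_v^\vp=\epsilon B_v$. Its holonomies are $e^{2i\gamma P_e}$ and $e^{i\delta K_\vp(v)}$, where $\delta\to0$ with $\epsilon$. Suppose it has Hamilton--Jacobi solutions $S_\epsilon$ for an interval of masses with $F=1-2M/R_0<0$. We call them {\em local with the Schwarzschild limit} if, for each $F$, $S_\epsilon/\epsilon$ converges in $C^1$ to
\[
 S=\sum_v\sigma(d_v,B_v,\dots,d_{v+l},B_{v+l};F),
\]
where $d_v=A_{v+1}-A_v$, and if $\sigma$ reduces on constant sequences to
\[
 \sigma_0=B\kappa-\frac d2\log\Bigl(\frac{d}{2B}+\kappa\Bigr),\qquad\kappa=\sqrt{\frac{d^2}{4B^2}-F},
\]
up to a multiple of $d$. This is the continuum density \cite{LMGK}: it satisfies $\partial_B\sigma_0=\kappa=-K_\vp$ and $\partial_d\sigma_0=-\frac12\log X$. The range $l$ is arbitrary, and the chain is to have at least $4l+2$ vertices.

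Choose $(d,B)=(0,1)$ on the left half of the chain and $(2,1)$ on the right half. Let $v_1$ and $v_2$ be the middle vertices of the halves. There the derivatives of $S$ are those of $\sigma_0$. In the limit $P_e=\partial S/\partial d_{e-1}-\partial S/\partial d_e$, and the sum over the edges between $v_1$ and $v_2$ telescopes. With $\kappa=\sqrt{-F}$ we find
\[
 Z_\epsilon:=\prod_{e=v_1+1}^{v_2}e^{2i\gamma P_e}\longrightarrow
 Z(\kappa)=\Bigl(\frac{1+\sqrt{1+\kappa^2}}{\kappa}\Bigr)^{i\gamma},
\]
and $\kappa_\epsilon:=(1-e^{i\delta K_\vp(v_1)})/i\delta\to\kappa$.

Suppose that, as the mass varies, the holonomies stay on an algebraic curve whose degree is bounded in $\epsilon$. Then $\kappa_\epsilon$ and $Z_\epsilon$ satisfy a non-zero polynomial relation of bounded degree. Normalizing its coefficients and passing to a subsequence gives a non-zero polynomial $g$ with $g(\kappa,Z(\kappa))=0$ on an interval. Continue this identity analytically to small $\kappa$ and then around $\kappa=0$. Each turn multiplies $Z$ by $e^{2\pi\gamma}$. So $g(\kappa,\cdot)$ has infinitely many roots for every small $\kappa>0$, and $g=0$, a contradiction.

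By B\'ezout's theorem, the one-dimensional components of the zero set of polynomials of bounded degree do form a curve of bounded degree. Hence:

(V) {\em For real $\gamma\neq0$, let classical lattice constraints be polynomials of bounded degree in the holonomies and their inverses, with solutions which are local and have the Schwarzschild limit. Then the constraints cannot determine the holonomies up to the mass alone: at the triad above, the solutions cannot lie on one-dimensional components of the constraint variety for all small $\epsilon$.}

Poisson brackets of such constraints are again polynomial, so adding finitely many of them does not help. The constraints of \cite{GP} leave the edge holonomies free, and have additional observables. Ours give up polynomiality.

\paragraph{Consequences.} Evolution in local internal time through $E^x=0$, as proposed in \cite{Boj}, can be realized by a consistent system with a physical inner product. The reduction to one degree of freedom then follows from the constraints, without a separate principle for initial conditions. Neither result requires freezing the areas or removing small labels. Both are obtained with the same operators that describe dust, where the compatibility of different shells is derived although neighbors share a mass operator.

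The arguments do not refer to the causal character of the singularity. They apply to negative masses, which can be excluded by restricting the observable $\hat M$ if desired. They also apply at $Q_v=0$, where dust has shell-crossing singularities that persist in effective models \cite{FHW}. Evolution does not stop there and (\ref{curv}) still holds. Shells keep their adjacent masses, however, so the exchange of energy between crossing streams is not described.

Several limitations remain. Our operators differ from those of \cite{Boj,BS}, are not derived from the full theory, and require time-like segments. Their classical limit has been established for symbols, in the region $X\neq0$, which excludes the past horizon. The bound (\ref{curv}) depends on the masses. Finally, a geometrical operator at one vertex commutes with all but two of the $\hat h_e$, so nothing propagates along the lattice. This is appropriate for vacuum and dust, and makes the local dynamics independent of $N$. Scalar fields and Einstein--Rosen waves, which were also discussed in \cite{Boj}, are not covered by these results.

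\end{document}
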